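\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\l{\lambda}
\def\vp{\varphi}
\def\Th{\Theta}
\def\iu{\mathrm{i}}
\def\Op{\mathcal{H}}
\def\dH{\dot{W}_2}
\def\dC{\mathfrak{C}}
\def\fh{\mathfrak{h}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\rA{\mathrm{A}}
\def\rB{\mathrm{B}}
\def\rC{\mathrm{C}}
\def\rE{\mathrm{E}}
\def\rI{\mathrm{I}}
\def\rK{\mathrm{K}}
\def\rP{\mathrm{P}}
\def\rQ{\mathrm{Q}}
\def\rT{\mathrm{T}}
\def\rU{\mathrm{U}}
\def\tA{\tilde{\mathrm{A}}}
\def\tB{\tilde{\mathrm{B}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\IM}{Im}
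\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A short proof of the analyticity of resolvents\\ on quantum graphs with small edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a general self-adjoint second order operator on a metric graph, some edges of which have lengths proportional to a small parameter $\e$. D.I.~Borisov proved that, under a non-resonance condition, the rescaled resolvent of this operator is analytic in $\e$, and he found its leading term. We give a short elementary proof. By Cramer's rule the rescaled resolvent is meromorphic, and by self-adjointness it grows at most as $\e^{-1/2}$, so it has no pole. The leading term then follows from Green's formula. The non-resonance condition turns out to be unnecessary both for the analyticity and for finding the limit on the fixed edges. One clause of the original statement, on the uniform norm of second derivatives, is false for square integrable data; we prove it for bounded data and potentials.
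\end{abstract}

\section{Introduction}

The resolvent of a quantum graph depends analytically on the vertex conditions and on the edge lengths as long as the lengths stay positive \cite{BK}. Shrinking edges are a singular perturbation. For general vertex conditions, norm resolvent convergence under this perturbation was studied by Berkolaiko, Latushkin and Sukhtaiev \cite{BLS} and by Cacciapuoti \cite{Cac}.

Borisov \cite[Thm.~2.1]{Bor} obtained a much more precise result for a general second order operator with $\e$-dependent coefficients and vertex conditions. He assumed that a model operator on the rescaled small subgraph has no eigenvalue at the threshold of its essential spectrum. He then showed that the rescaled resolvent is analytic at $\e=0$ and computed its value there. The proof introduces an auxiliary operator on an extension of the small subgraph and expands its small eigenvalues and eigenfunctions by analytic perturbation theory. This describes a second order pole of its resolvent, which is then shown to cancel in a block system of matching conditions.

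The spectrum and the Taylor coefficients in this model were studied in \cite{BorSp} and \cite{BG}. Berkolaiko, Borisov and King \cite{BBK} solved explicitly the case of the Laplacian on a two-edge graph and found the resolvent to be analytic even when the non-resonance condition fails. Eigenvalue asymptotics without such conditions were obtained in \cite{BCdV}, \cite{BBKR}. We are not aware of a second proof of the general theorem.

Our proof rests on the observation that the poles need not be computed. The rescaling distorts the $L_2$-norm only by the factor $\e^{1/2}$. Hence the standard bound for the resolvent of a self-adjoint operator allows growth of order at most $\e^{-1/2}$, which is too slow for a pole. Once analyticity is known, we can compare Taylor coefficients in Green's formula, and this identifies the limit. Besides linear algebra and basic facts on Hilbert and Sobolev spaces, we use only the Lax--Milgram lemma and the solvability of the Cauchy problem for a linear ordinary differential equation.

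Several ingredients are borrowed. The model, the rescaling and most of the notation come from \cite{Bor}. So does the idea of testing the equation against threshold solutions, which is used there to motivate the limiting vertex condition. The classical principle that a bounded meromorphic function is analytic also appears in \cite{Bor}, applied to unitary vertex matrices. The reduction to a linear system whose determinant is non-zero by self-adjointness is used for two edges in \cite{BBK}, where the solution is then inspected case by case. Lemma~\ref{lmLin} is part of the standard description of vertex conditions \cite{KS}, \cite[Sect.~1.4]{BKbook}, and condition (\ref{lim}) is close in spirit to the symplectic reduction in \cite{BLS}.

The paper is organized as follows. Section~\ref{secP} contains the setting and the theorem, and Section~\ref{secD} compares the theorem with the original formulation. Section~\ref{secS} collects elementary facts on self-adjointness. The main argument is in Section~\ref{secA}.

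\section{Problem and main results}\label{secP}

\subsection{Problem}\label{ssP}

Let $\G$ and $\g$ be finite metric graphs without isolated vertices, with a direction fixed on every edge. Edges of $\G$ may be infinite, while those of $\g$ are finite. Multiplying the lengths in $\g$ by a small $\e>0$ gives a graph $\g_\e$, and we put $(\cS_\e w)(x):=w(x/\e)$ for functions $w$ on $\g$. Let $M_0$ be a vertex of $\G$ and let $e_1,\ldots,e_{d_0}$ be the edge ends meeting there; a loop contributes two ends. The graph $\G_\e$ is obtained by detaching each $e_i$ from $M_0$ and attaching it to a prescribed vertex of $\g_\e$. Its vertices are therefore those of $\g$ and the vertices $M\ne M_0$ of $\G$.

For any graph, $\dH^2$ is the direct sum of the spaces $W_2^2$ over the edges, and $W_\infty^j$ is also understood edgewise. Scalar products are linear in the first argument. A function of $\e$ is called analytic if it is given by a norm convergent power series in a complex disc centered at $\e=0$.

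We work with differential expressions and forms
\begin{equation}\label{expr}
\begin{aligned}
\hat\Op u&:=-(pu')'+\iu\big((qu)'+qu'\big)+Vu,
\\
\fh(u,v)&:=\int\big(pu'\overline{v'}+\iu qu'\overline{v}-\iu qu\overline{v'}+Vu\overline{v}\big),
\end{aligned}
\end{equation}
where $p,q\in W_\infty^1$ and $V\in L_2$ are real and $\inf p>0$. Let $\hat\Op_\G(\e)$ and $\hat\Op_\g(\e)$ be such expressions on $\G$ and $\g$ for small $\e\geqslant0$. Their coefficients $p_\G,q_\G,V_\G$ and $p_\g,q_\g,V_\g$ are assumed to be analytic in $\e$ in the indicated norms. On $\G_\e$ we take the expression equal to $\hat\Op_\G(\e)$ on $\G$ and to $\e^{-2}\cS_\e\hat\Op_\g(\e)\cS_\e^{-1}$ on $\g_\e$. Thus its coefficients on $\g_\e$ are $\cS_\e p_\g$, $\e^{-1}\cS_\e q_\g$, $\e^{-2}\cS_\e V_\g$.

At a vertex $M$ of degree $d(M)$, the vectors $\cU_M(u),\,\cU_M'(u)\in\CC^{d(M)}$ list the values of $u$ and $u'$ at the incident edge ends. For each end we let $\nu=1$ if the edge is directed away from the vertex there, and $\nu=-1$ otherwise. For $M\in\G_\e$, the diagonal matrices $\Pi_M(\e)$ and $\Th_M(\e)$ list the values of $\nu p$ and $\nu q$ at these ends, where $p$, $q$ are the coefficients on $\G_\e$.

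The operator $\Op_\e$ in $L_2(\G_\e)$ acts by the above expression on the functions $u\in\dH^2(\G_\e)$ obeying
\begin{equation}\label{vc}
\rA_M(\e)\cU_M(u)+\rB_M(\e)\cU_M'(u)=0\quad\text{at each vertex}\quad M\in\G_\e.
\end{equation}
Here $\rA_M$, $\rB_M$ are analytic $d(M)\times d(M)$ matrices. We put
\begin{equation}\label{tilde}
\tA_M:=\rA_M+\iu\rB_M\Pi_M^{-1}\Th_M,\qquad \tB_M:=\rB_M\Pi_M^{-1}.
\end{equation}
Then $\rank(\tA_M\ \tB_M)=\rank(\rA_M\ \rB_M)$, and for all vectors $a$, $a'$
\begin{equation}\label{ident}
\rA_Ma+\rB_Ma'=\tA_Ma+\tB_M(\Pi_Ma'-\iu\Th_Ma).
\end{equation}
As in \cite{Bor}, we assume at each vertex that
\begin{equation}\label{hyp}
\rank\big(\rA_M(0)\ \rB_M(0)\big)=d(M),\qquad \tA_M(\e)\tB_M^*(\e)\ \text{is self-adjoint for small}\ \e>0.
\end{equation}
Let $r(M):=\rank\rB_M(0)$. After multiplying (\ref{vc}) by a constant invertible matrix, we may suppose that the last $d(M)-r(M)$ rows of $\rB_M(0)$ vanish.

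\subsection{Notation and assumption}

For every $i=1,\ldots,d_0$ we attach a lead $e_i^\infty$ to the vertex of $\g$ that receives $e_i$, and direct it so that it has the same $\nu$ as $e_i$. This gives a graph $\g_\infty$. We treat all its vertices together and write $\cU:=\bigoplus_{M\in\g}\cU_M$, $\cU':=\bigoplus_{M\in\g}\cU_M'$ for functions on $\g_\infty$. With $\rE_M:=\diag\{\rI_{r(M)},\e^{-1}\rI_{d(M)-r(M)}\}$, we define
\begin{equation}\label{resc}
\rA:=\bigoplus_{M\in\g}\e\rE_M\rA_M,\quad \rB:=\bigoplus_{M\in\g}\rE_M\rB_M,\quad
\Pi:=\bigoplus_{M\in\g}\Pi_M,\quad \Th:=\bigoplus_{M\in\g}\e\Th_M.
\end{equation}
The matrices $\tA$, $\tB$ are built from these as in (\ref{tilde}), so (\ref{ident}) also holds without the index $M$. All six matrices are analytic in $\e$. We mark their Taylor coefficients by subscripts: $\rA(\e)=\rA_0+\e\rA_1+\ldots$ Likewise, the form on $\g$ associated with $\hat\Op_\g(\e)$ is $\fh^\e=\fh_0+\e\fh_1+\ldots$ We let
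\begin{equation*}
\cV:=\Pi_0\,\cU'-\iu\Th_0\,\cU.
\end{equation*}

The operator $\Op_\infty$ on $\g_\infty$ has the expression $\hat\Op_\infty$, which equals $\hat\Op_\g(0)$ on $\g$ and $-p_\G|_{e_i}(M_0,0)\frac{d^2}{d\xi^2}$ on $e_i^\infty$. Its vertex conditions are $\rA_0\cU(\psi)+\rB_0\cU'(\psi)=0$. Let $\cN$ be the space of bounded solutions of $\hat\Op_\infty\psi=0$ obeying these conditions. Each $\psi\in\cN$ is constant on the leads, and we collect the constants into a vector $\cU_\g(\psi)\in\CC^{d_0}$. The non-resonance condition of \cite{Bor} is the following.
\begin{itemize}
\item[(A)] \textsl{Zero, the bottom of the essential spectrum of $\Op_\infty$, is not an eigenvalue. Equivalently, $\cU_\g$ is injective on $\cN$.}
\end{itemize}

By Lemma~\ref{lmQ} below, each $\psi\in\cN$ determines a unique vector $h(\psi)$ such that
\begin{equation}\label{h}
\cU(\psi)=\tB_0^*h(\psi),\qquad \cV(\psi)=-\tA_0^*h(\psi),
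\end{equation}
and the following form on $\cN$ is Hermitian:
\begin{equation}\label{Q}
Q(\vp,\psi):=\fh_1(\vp,\psi)+\big(\rK h(\vp),h(\psi)\big),\qquad \rK:=\tB_1\tA_0^*-\tA_1\tB_0^*.
\end{equation}

\subsection{Parts of the resolvent and main result}

Let $X:=\dH^2(\G)\oplus\dH^2(\g)$ and $Y:=L_2(\G)\oplus L_2(\g)$. For $f=(f_\G,f_\g)\in Y$ we put $\cP_\G f:=f_\G$. For $\l\in\CC\setminus\RR$ the parts $\cR_\G$, $\cR_\g$ of the resolvent are defined by
\begin{equation*}
(\Op_\e-\l)^{-1}(f_\G\oplus\cS_\e f_\g)=\cR_\G(\e,\l)f\oplus\cS_\e\cR_\g(\e,\l)f.
\end{equation*}

For $u\in\dH^2(\G)$, let $\cV_{M_0}(u)\in\CC^{d_0}$ list the values of $\nu\big(p_\G(\cdot,0)u'-\iu q_\G(\cdot,0)u\big)$ at the ends $e_i$. The limiting operator $\Op_0$ in $L_2(\G)$ acts as $\hat\Op_\G(0)$. Its domain consists of the $u\in\dH^2(\G)$ that satisfy (\ref{vc}) with $\e=0$ at the vertices $M\ne M_0$ and for which there is $\vp\in\cN$ with
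\begin{equation}\label{lim}
\cU_{M_0}(u)=\cU_\g(\vp),\qquad \big(\cV_{M_0}(u),\cU_\g(\psi)\big)=Q(\vp,\psi)\quad\text{for all}\quad\psi\in\cN.
\end{equation}

Under Condition (A) this has a matrix form. Choose a basis $\psi^{(1)},\ldots,\psi^{(k)}$ of $\cN$ such that the vectors $\varPsi^{(i)}:=\cU_\g(\psi^{(i)})$ are orthonormal, and a unitary matrix $\Psi$ having them as its first $k$ columns. The first relation in (\ref{lim}) forces
\begin{equation}\label{phi}
\vp=\sum_{i=1}^k\big(\cU_{M_0}(u),\varPsi^{(i)}\big)\psi^{(i)}.
\end{equation}
If $\rQ$ is the matrix with $Q(\psi^{(i)},\psi^{(j)})$ in row $j$ and column $i$, then (\ref{lim}) becomes
\begin{equation}\label{limM}
\begin{pmatrix}\rQ&0\\0&\rI_{d_0-k}\end{pmatrix}\Psi^*\cU_{M_0}(u)-\begin{pmatrix}\rI_k&0\\0&0\end{pmatrix}\Psi^*\cV_{M_0}(u)=0,
\end{equation}
which is the form used in \cite{Bor}. In this case we define $\cR_\g^{(0)}(\l)f_\G$ as the restriction to $\g$ of the function (\ref{phi}) with $u=(\Op_0-\l)^{-1}f_\G$.

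Finally, for $j=0,1$ let $\dC^j$ be the direct sum over the edges of $C^j(\overline{e})\cap W_\infty^j(e)$, and let $\dC^2$ be the direct sum of $C^1(\overline{e})\cap W_\infty^2(e)$. Each $\dC^j$ carries the $W_\infty^j$-norm.

\begin{theorem}\label{th}
Under the assumptions of Subsection~\ref{ssP}, the operator $\Op_0$ and, for small $\e>0$, the operators $\Op_\e$ are self-adjoint. For every $\l\in\CC\setminus\RR$ there is $\e_0(\l)>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] As bounded operators from $Y$ into $\dH^2(\G)$ and $\dH^2(\g)$, and also into $\dC^1(\G)$ and $\dC^1(\g)$, the parts $\cR_\G(\e,\l)$ and $\cR_\g(\e,\l)$ extend analytically to the disc $|\e|<\e_0(\l)$.
\item[\rm(ii)] In these operator norms,
\begin{align}
\cR_\G(\e,\l)&=(\Op_0-\l)^{-1}\cP_\G+O(\e),\label{lead1}
\\
\cR_\g(\e,\l)&=\cR_\g^{(0)}(\l)\cP_\G+O(\e)\qquad\text{if Condition {\rm(A)} holds}.\label{lead2}
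\end{align}
\item[\rm(iii)] If $V_\G$, $V_\g$ are also analytic in $L_\infty$, then {\rm(i)} and {\rm(ii)} hold for the operators acting from $Y\cap L_\infty$ into $\dC^2(\G)$ and $\dC^2(\g)$. If, moreover, $p_\G,q_\G,p_\g,q_\g$ are analytic in $\dC^1$ and $V_\G,V_\g$ in $\dC^0$, they hold for the operators acting from $Y\cap\dC^0$ into $\bigoplus_e C^2(\overline{e})\cap W_\infty^2(e)$.
\end{itemize}
\end{theorem}

\section{Discussion}\label{secD}

\subsection{Discussion of main result}

In \cite{Bor}, Condition (A) is assumed for all statements about the resolvent. Here it is needed only for (\ref{lead2}). Thus the analyticity observed in \cite{BBK} for two edges holds on every graph, and the limit on $\G$ is always the resolvent of a self-adjoint operator. Some assumption is necessary for (\ref{lead2}), as noted in \cite{BBK}. Indeed, suppose that a small edge carries the Laplacian and is decoupled by Neumann conditions. If $f_\g=1$ on this edge, then $\cR_\g f=-1/\l$ there, so the leading term depends on $f_\g$.

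\subsection{Comparison with original formulation}

Theorem~\ref{th} contains \cite[Thm.~2.1]{Bor}, subject to two necessary corrections. We refer to the arXiv text of that paper.

The first correction concerns $\dC^2$. It is stated in \cite{Bor} that $\cR_\G$ and $\cR_\g$ map all of $Y$ into $\dC^2$. This is false for every choice of the coefficients. Take an interior point $x_0$ of an edge and let $u$ be $|x-x_0|^{7/4}$ multiplied by a smooth cut-off function supported inside this edge and equal to one near $x_0$. Then $u$ is in the domain of $\Op_\e$, and hence in the range of the resolvent, but $u''$ is unbounded. More precisely, formula (\ref{second}) below shows that $W=\cR_\G f$ belongs to $\dC^2$ if and only if $V_\G W-f_\G$ is bounded. Part (iii) is the corrected statement.

The second correction concerns misprints in the limiting objects. To write the formula of \cite{Bor} for $\rQ$, put $\rC:=\tA_0-\iu\tB_0$ and $\rU:=-\rC^{-1}(\tA_0+\iu\tB_0)$. Let $\rP$ be the orthogonal projector onto $\ker(\rU+\rI)$, and let
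\begin{align*}
\cE(\vp)&:=2\iu\rC^{-1}\big(\rA_1\cU(\vp)+\rB_1\cU'(\vp)\big),
\\
\cL(\vp)&:=\Pi_1\cU'(\vp)-\iu\Th_1\cU(\vp)+(\rU+\rI)^{-1}(\rI-\rP)\cE(\vp),
\end{align*}
where $\rU+\rI$ is inverted on the range of $\rI-\rP$. We check in Subsection~\ref{ssQ} that
\begin{equation}\label{QB}
Q(\vp,\psi)=\fh_1(\vp,\psi)+\big(\cL(\vp),\cU(\psi)\big)-\frac{\iu}{2}\big(\rP\cE(\vp),\cV(\psi)\big).
\end{equation}
This is the formula of \cite{Bor}, except that there the two terms of $\fh_1$ containing $dq_\g/d\e$ are printed with the opposite sign, and the factor $\rP$ in the last term is missing. The sign is dictated by Green's formula (\ref{Green}). To see that $\rP$ is needed, take a vertex $M$ of $\g_\e$ with $d(M)=1$, $\nu=p=1$, $q=0$ and the condition $(1+\e)u+\e u'=0$. It contributes $-|\psi(M)|^2$ to $Q(\psi,\psi)$, while without $\rP$ one gets the non-real value $-\frac{3+\iu}{2}|\psi(M)|^2$. An adjoint sign is also missing in the formula of \cite{Bor} for the coefficients in (\ref{phi}).

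\section{Self-adjointness}\label{secS}

\subsection{Criterion of self-adjointness}

Consider an expression (\ref{expr}) on a finite graph $\Xi$, and let $\cV_M(u)$ list the values of $\nu(pu'-\iu qu)$ at the edge ends incident to $M$. Since $\hat\Op u=-(pu'-\iu qu)'+\iu qu'+Vu$, one integration by parts gives
\begin{equation}\label{Green}
(\hat\Op u,v)_{L_2(\Xi)}=\fh(u,v)+\sum_{M\in\Xi}\big(\cV_M(u),\cU_M(v)\big),\qquad u,v\in\dH^2(\Xi).
\end{equation}
The form $\fh$ is Hermitian. Hence a set of vertex conditions defines a symmetric operator if it makes the last sum real for $v=u$.

The next three lemmas are standard, and we include their proofs for completeness. We call a pair $A$, $B$ of $d\times d$ matrices \emph{admissible} if $\rank(A\ B)=d$ and $AB^*=BA^*$.

\begin{lemma}\label{lmLin}
If $A$, $B$ is admissible and $Aa+Bb=0$, then $a=B^*h$, $b=-A^*h$ for a unique $h\in\CC^d$. In particular, $(b,a)$ is real.
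\end{lemma}

\begin{proof}
The map $h\mapsto(B^*h,-A^*h)$ is injective and takes values in the $d$-dimensional kernel of $(A\ B)$. It is therefore onto this kernel. Finally, $(b,a)=-(BA^*h,h)\in\RR$.
\end{proof}

\begin{lemma}\label{lmEdge}
Let $e$ be an edge with $m_e\in\{1,2\}$ ends. Suppose that either
\begin{itemize}
\item[\rm(a)] $z\notin\RR$ and $\cD_eu$ lists the values of $u$ at the ends, or
\item[\rm(b)] $z\in\CC$, the edge is finite, and $\cD_eu$ lists $u$ and $u'$ at its initial point.
\end{itemize}
Then $u\mapsto\big((\hat\Op-z)u,\cD_eu\big)$ is an isomorphism of $W_2^2(e)$ onto $L_2(e)\oplus\CC^{m_e}$.
\end{lemma}

\begin{proof}
We have $\|Vu\|_{L_2}\leqslant C\|V\|_{L_2}\|u\|_{W_2^1}$, so the map is bounded and it suffices to prove that it is bijective. Case (b) is the Cauchy problem for a linear equation with integrable coefficients, and the equation itself gives $u''\in L_2$.

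In case (a), subtracting a smooth compactly supported function, we may take zero end values. The form $\mathfrak{a}:=\fh-z(\cdot,\cdot)$ is bounded on $W_2^1(e)$, and for some $c,C>0$
\begin{equation*}
\RE\mathfrak{a}(u,u)\geqslant c\|u'\|_{L_2}^2-C\|u\|_{L_2}^2,\qquad |\IM\mathfrak{a}(u,u)|=|\IM z|\,\|u\|_{L_2}^2.
\end{equation*}
Thus $|\mathfrak{a}(u,u)|\geqslant c'\|u\|_{W_2^1}^2$ with $c'>0$. By the Lax--Milgram lemma, the equation $(\hat\Op-z)u=g\in L_2$ has a unique weak solution $u\in W_2^1$ vanishing at the ends. The equation gives $pu'-\iu qu\in W_2^1$, whence $u\in W_2^2$.
\end{proof}

\begin{lemma}\label{lmSA}
Let $m$ be the number of edge ends in $\Xi$. If $m$ homogeneous linear vertex conditions on $\dH^2(\Xi)$ make $\hat\Op$ a symmetric operator $\Op$, then $\Op$ is self-adjoint.
\end{lemma}

\begin{proof}
Let $z\notin\RR$ and $g\in L_2(\Xi)$. By Lemma~\ref{lmEdge}(a), the solutions of $(\hat\Op-z)u=g$ in $\dH^2(\Xi)$ form an affine space of dimension $m$. On it the vertex conditions are a square linear system. The homogeneous system has only the zero solution, since $\Op$ is symmetric. Hence $\Op-z$ is onto for all $z\notin\RR$, and $\Op$ is self-adjoint.
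\end{proof}

By (\ref{hyp}), the pairs $\tA_M(\e)$, $\tB_M(\e)$ are admissible for small $\e>0$. By (\ref{ident}), conditions (\ref{vc}) read $\tA_M\cU_M(u)+\tB_M\cV_M(u)=0$. So $\Op_\e$ is symmetric by Lemma~\ref{lmLin} and self-adjoint by Lemma~\ref{lmSA}.

\subsection{Self-adjointness of $\rQ$}\label{ssQ}

\begin{lemma}\label{lmQ}
The pair $\tA_0$, $\tB_0$ is admissible, relations (\ref{h}) define $h(\psi)$ uniquely, and the form $Q$ is Hermitian. The operator $\Op_0$ is symmetric.
\end{lemma}

\begin{proof}
Let $\rB_M^+$ consist of the first $r(M)$ rows of $\rB_M(0)$, and let $\rA_M^-$ consist of the last $d(M)-r(M)$ rows of $\rA_M(0)$. The rows of $\rB_M^+$ are independent by the definition of $r(M)$, and those of $\rA_M^-$ are independent by (\ref{hyp}). The block of $(\rA_0\ \rB_0)$ corresponding to $M$ is
\begin{equation*}
\begin{pmatrix}0&\rB_M^+\\ \rA_M^-&*\end{pmatrix}.
\end{equation*}
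Hence $(\rA_0\ \rB_0)$ has full rank, and so does $(\tA_0\ \tB_0)$. Next, $\tA\tB^*=\bigoplus_M\e\rE_M\tA_M\tB_M^*\rE_M$ is self-adjoint for small $\e>0$. The coefficients of $\e^0$ and $\e^1$ in the identity $\tA\tB^*=\tB\tA^*$ give $\tA_0\tB_0^*=\tB_0\tA_0^*$ and $\rK=\rK^*$. Every $\psi\in\cN$ obeys $\tA_0\cU(\psi)+\tB_0\cV(\psi)=0$, so Lemma~\ref{lmLin} yields (\ref{h}). Both terms in (\ref{Q}) are then Hermitian.

Now take $v=u$ in (\ref{Green}), with $u$ in the domain of $\Op_0$. At $M\ne M_0$ the pair $\tA_M(0)$, $\tB_M(0)$ is admissible by (\ref{hyp}) and continuity, so the vertex term is real. At $M_0$ the vertex term equals $Q(\vp,\vp)\in\RR$ by (\ref{lim}).
\end{proof}

Together with Lemma~\ref{lmSA}, the same argument shows that (\ref{limM}) defines a self-adjoint operator for any $\psi^{(1)},\ldots,\psi^{(k)}\in\cN$ with orthonormal $\varPsi^{(i)}$, whether or not (A) holds.

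We now verify (\ref{QB}). It serves only for the comparison with \cite{Bor} and is not used later. By admissibility,
\begin{equation*}
(\tA_0\pm\iu\tB_0)(\tA_0\pm\iu\tB_0)^*=\tA_0\tA_0^*+\tB_0\tB_0^*>0,
\end{equation*}
so $\rC$ is invertible and $\rU$ is unitary. By definition, $\tB_0=\frac{\iu}{2}\rC(\rU+\rI)$ and $\tA_0=\frac12\rC(\rI-\rU)$, whence $\tA_0\rP=\rC\rP$. Put $g:=\rA_1\cU(\vp)+\rB_1\cU'(\vp)=-\frac{\iu}{2}\rC\cE(\vp)$. Differentiating (\ref{ident}) for the matrices (\ref{resc}) at $\e=0$ and using (\ref{h}), we find
\begin{equation*}
g=-\rK h(\vp)+\tB_0\big(\Pi_1\cU'(\vp)-\iu\Th_1\cU(\vp)\big).
\end{equation*}
Therefore
\begin{equation*}
\tB_0\cL(\vp)+\tfrac{\iu}{2}\tA_0\rP\cE(\vp)=g+\rK h(\vp)+\tfrac{\iu}{2}\rC\cE(\vp)=\rK h(\vp).
\end{equation*}
Taking the scalar product with $h(\psi)$ and using (\ref{h}) again gives (\ref{QB}).

\section{Analyticity of resolvent}\label{secA}

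We fix $\l\in\CC\setminus\RR$ and write $\cR(\e):=\big(\cR_\G(\e,\l),\cR_\g(\e,\l)\big)\colon Y\to X$.

\subsection{Meromorphic dependence on $\e$}

For small $\e>0$, the pair $(W,w)=\cR(\e)f$ is the unique solution in $X$ of
\begin{gather}
\cA(\e)(W,w):=\big((\hat\Op_\G(\e)-\l)W,\ (\hat\Op_\g(\e)-\e^2\l)w\big)=(f_\G,\e^2f_\g),\label{eq}
\\
\cB(\e)(W,w)=0.\label{bc}
\end{gather}
Here $\cB(\e)\colon X\to\CC^m$ lists the left hand sides of (\ref{vc}) for $u=W\oplus\cS_\e w$, multiplied by $\e$, and $m$ is the number of edge ends in $\G_\e$. The bounded operators $\cA(\e)\colon X\to Y$ and $\cB(\e)$ are analytic in $\e$.

Let $\cD\colon X\to\CC^m$ list the end values of $W$ on the edges of $\G$ and the Cauchy data of $w$ on the edges of $\g$. By Lemma~\ref{lmEdge}, the operator $(\cA(\e),\cD)\colon X\to Y\oplus\CC^m$ is an isomorphism at $\e=0$. By the Neumann series it has an analytic inverse for small complex $\e$. So (\ref{eq}) has exactly one solution with a prescribed value $\cD(W,w)=c\in\CC^m$, and this solution has the form
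\begin{equation*}
(W,w)=\cG(\e)f+\cJ(\e)c
\end{equation*}
with analytic operators $\cG(\e)\colon Y\to X$ and $\cJ(\e)\colon\CC^m\to X$. Condition (\ref{bc}) becomes
\begin{equation*}
\rT(\e)c=-\cB(\e)\cG(\e)f,\qquad \rT(\e):=\cB(\e)\cJ(\e).
\end{equation*}
The analytic $m\times m$ matrix $\rT(\e)$ is invertible for small $\e>0$. Indeed, if $\rT(\e)c=0$, then $\cJ(\e)c$ solves (\ref{eq}), (\ref{bc}) with $f=0$. It therefore vanishes, and $c=\cD\cJ(\e)c=0$. Thus $\det\rT\not\equiv0$, and by Cramer's rule
\begin{equation*}
\cR(\e)=\cG(\e)-\cJ(\e)\rT^{-1}(\e)\cB(\e)\cG(\e)
\end{equation*}
extends holomorphically to a punctured disc $0<|\e|<\e_0(\l)$, with at most a pole at zero.

\subsection{Absence of pole}

We have $\|\cS_\e w\|_{L_2(\g_\e)}^2=\e\|w\|_{L_2(\g)}^2$ and $\|(\Op_\e-\l)^{-1}\|\leqslant|\IM\l|^{-1}$. Hence, for small $\e>0$,
\begin{equation}\label{key}
\e\|\cR(\e)f\|_Y^2\leqslant\|W\|_{L_2(\G)}^2+\e\|w\|_{L_2(\g)}^2
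\leqslant\frac{\|f_\G\|_{L_2(\G)}^2+\e\|f_\g\|_{L_2(\g)}^2}{|\IM\l|^2}\leqslant\frac{\|f\|_Y^2}{|\IM\l|^2}.
\end{equation}
Suppose that $\cR$ has a pole of order $N\geqslant1$. Then for some $f$ the function $\e^N\cR(\e)f$ has a non-zero limit in $X$, and hence in $Y$, as $\e\to+0$. But by (\ref{key}) its norm in $Y$ is $O(\e^{N-1/2})$, a contradiction. So $\cR(\e)\colon Y\to X$ is analytic for $|\e|<\e_0(\l)$. Since $\dH^2$ is continuously embedded into $\dC^1$, this proves (i).

\subsection{Leading terms}

Fix $f\in Y$ and let $(W_\e,w_\e):=\cR(\e)f$, now for small $\e\geqslant0$. We continue $w_\e$ to each lead $e_i^\infty$ as the affine function whose value and slope at the vertex are the values of $W_\e$ and $\e W_\e'$ at the end $e_i$. Put
\begin{equation*}
a_\e:=\cU(w_\e),\qquad b_\e:=\Pi(\e)\cU'(w_\e)-\iu\Th(\e)\cU(w_\e).
\end{equation*}
These vectors are analytic in $\e$ by (i). Conditions (\ref{vc}) at the vertices of $\g$, multiplied by $\e\rE_M$, say that $\rA(\e)\cU(w_\e)+\rB(\e)\cU'(w_\e)=0$, that is,
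\begin{equation}\label{ab}
\tA(\e)a_\e+\tB(\e)b_\e=0.
\end{equation}
We let $\e\to+0$ in (\ref{eq}), in (\ref{ab}) and in the remaining vertex conditions. We find that $(\hat\Op_\G(0)-\l)W_0=f_\G$ and that $W_0$ obeys (\ref{vc}) with $\e=0$ at the vertices $M\ne M_0$ of $\G$. Since $w_0$ is constant on the leads, we also get
\begin{equation}\label{first}
w_0\in\cN,\qquad \cU_{M_0}(W_0)=\cU_\g(w_0).
\end{equation}

It remains to verify the second relation in (\ref{lim}). Let $\psi\in\cN$. The components of $b_\e$ belonging to the leads form the vector $\e\cV_{M_0}(W_0)+O(\e^2)$, while the corresponding components of $\cV(\psi)$ vanish. Hence formula (\ref{Green}) on the graph $\g$ gives
\begin{align*}
\big(\hat\Op_\g(\e)w_\e,\psi\big)_{L_2(\g)}&=\fh^\e(w_\e,\psi)+\big(b_\e,\cU(\psi)\big)-\e\big(\cV_{M_0}(W_0),\cU_\g(\psi)\big)+O(\e^2),
\\
\big(w_\e,\hat\Op_\g(0)\psi\big)_{L_2(\g)}&=\fh_0(w_\e,\psi)+\big(a_\e,\cV(\psi)\big).
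\end{align*}
The first left hand side is $O(\e^2)$ by (\ref{eq}), and the second is zero. Subtracting and using (\ref{h}), we obtain
\begin{equation*}
\e\big(\cV_{M_0}(W_0),\cU_\g(\psi)\big)=\e\fh_1(w_0,\psi)+\big(\tA_0a_\e+\tB_0b_\e,h(\psi)\big)+O(\e^2).
\end{equation*}
By (\ref{ab}), and by (\ref{h}) applied to $w_0$,
\begin{equation*}
\tA_0a_\e+\tB_0b_\e=-\e\big(\tA_1\cU(w_0)+\tB_1\cV(w_0)\big)+O(\e^2)=\e\rK h(w_0)+O(\e^2).
\end{equation*}
Comparing the coefficients of $\e$, we conclude that
\begin{equation*}
\big(\cV_{M_0}(W_0),\cU_\g(\psi)\big)=Q(w_0,\psi).
\end{equation*}
Together with (\ref{first}), this is (\ref{lim}) for $u=W_0$ and $\vp=w_0$.

Thus $W_0$ is in the domain of $\Op_0$ and $(\Op_0-\l)W_0=f_\G$. As $f_\G$ and $\l\notin\RR$ were arbitrary, the symmetric operator $\Op_0$ is self-adjoint, and $W_0=(\Op_0-\l)^{-1}f_\G$. Under Condition (A), formula (\ref{phi}) also gives $w_0=\cR_\g^{(0)}(\l)f_\G$ on $\g$. By (i) we have $\cR(\e)=\cR(0)+O(\e)$ in the operator norms, and (ii) follows.

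Finally, equation (\ref{eq}) gives
\begin{equation}\label{second}
\begin{aligned}
W_\e''&=p_\G^{-1}\big((2\iu q_\G-p_\G')W_\e'+(\iu q_\G'+V_\G-\l)W_\e-f_\G\big),
\\
w_\e''&=p_\g^{-1}\big((2\iu q_\g-p_\g')w_\e'+(\iu q_\g'+V_\g-\e^2\l)w_\e-\e^2f_\g\big).
\end{aligned}
\end{equation}
By (i), the map $f\mapsto(W_\e,w_\e)$ is analytic as an operator into $\dC^1$. Under the first assumption in (iii), all coefficients in (\ref{second}) are analytic in $L_\infty$, after decreasing $\e_0(\l)$ if necessary. Hence $f\mapsto(W_\e'',w_\e'')$ is analytic as an operator from $Y\cap L_\infty$ into $L_\infty$. Under the second assumption the same holds with $\dC^0$ in place of $L_\infty$. In both cases the value at $\e=0$ is the one already found. This proves (iii) and completes the proof of Theorem~\ref{th}.

\end{document}
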